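# The first homology of the Milnor fiber boundary of homogeneous surface singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\partial F$ be the boundary of the Milnor fiber of a reduced homogeneous polynomial in three variables. We describe the torsion of $H_1(\partial F,\mathbb Z)$, with its linking form, as a subquotient of a finite form built from the singular points of the projective curve. For an arrangement of $n$ lines we compute this group completely, in terms of the multiplicities and of linear congruences given by the Orlik–Solomon algebra modulo $n$. This solves a problem of Némethi and Szilárd. We also prove all three parts of a conjecture of Sugawara. In particular, the torsion is always killed by $n$, and it vanishes only for pencils and near-pencils.

### Introduction.

Let $f\in\mathbb C[x,y,z]$ be a reduced homogeneous polynomial with Milnor fiber $F$. If the projective curve $\{f=0\}$ is singular, then $f$ has a non-isolated singularity, and the $3$-manifold $\partial F$ takes over the role of the link. It is a plumbed manifold [MP, NS], and Némethi and Szilárd gave an algorithm for its plumbing graph.

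The case of an arrangement of $n$ lines has received special attention [NS, Su, SV]. Here Némethi and Szilárd found a closed formula for the rank of $H_1(\partial F,\mathbb Z)$, and they asked for a formula for its torsion subgroup $T$ [NS, Problem 24.4.19]. The goal of this article is to give one.

Write $m_P$ for the multiplicity of an intersection point $P$, set $e_P=\gcd(m_P,n)$, and let $\chi$ be the Euler characteristic of the complement of the lines in $\mathbb P^2$. Sugawara [S1] computed $T$ for generic arrangements, confirming a prediction of Suciu. He then conjectured the following [S1, Conjecture 1.4].

* **(I)** If $(m_P-2)(e_P-1)=0$ for every $P$, then $T\cong(\mathbb Z/n)^{\chi}$.
* **(II)** The order of every cyclic subgroup of $T$ divides $n$.
* **(III)** $T=0$ if and only if the arrangement is a pencil or a near-pencil.

Beyond the generic case, the best general result we know is the inequality $\dim T\otimes\mathbb Z/2\ge\chi$, proved in [S2] for even $n$ under the hypothesis of (I).

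We determine $T$ for every arrangement, and we prove (I), (II) and (III). The multiplicities alone are not enough for this. The missing global information comes from the first cohomology group $H(n)$ of the Aomoto complex modulo $n$, together with a refinement of it. For example,
$$|T|=\frac{n^{\chi}\cdot|H(n)|^2}{\prod_P e_P^{\,m_P-2}}.$$
Theorem (3.4) gives all the invariant factors of $T$. Theorem (3.5) turns them into a closed formula in the multiplicities and the Aomoto–Betti numbers, under a mild condition which always holds if $n$ is square free.

Section 1 is purely algebraic. In Section 2 we treat an arbitrary reduced plane curve of degree $d$. We view $\partial F$ as the boundary of a neighborhood of the curve at infinity of the cyclic plane $w^d=f$. The components of that curve are numerically proportional, and this reduces the plumbing matrix to local data. Section 3 deals with line arrangements.

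The tools are classical: Mumford's rational intersection theory [Mu], Nikulin's description of overlattices [Ni], and the resolution of cyclic coverings [La, N]. A lattice of curves at infinity is also used by Shimada [Sh], for double planes branched along real line arrangements.

## 1. Isotropic subgroups of finite forms

The groups which we have to compute have the form $K^\perp/K$. In this section we recall how they arise, and we determine their invariant factors.

**1.1. Notations.** We write $\mathbb Z_n=\mathbb Z/n\mathbb Z$ and $(a,b)=\gcd(a,b)$. For a finite abelian group $G$ set $G[q]=\{x\in G: qx=0\}$, so that $|G[q]|\cdot|qG|=|G|$. Let $G_p$ be the $p$-primary part of $G$. The number of cyclic summands of $G_p$ of order at least $p^j$ is
$$\log_p|G[p^j]|-\log_p|G[p^{j-1}]|.$$
Hence the numbers $|G[q]|$ determine $G$.

**1.2. – Finite forms.** A *finite form* is a finite abelian group $W$ with a non-degenerate symmetric bilinear map $b:W\times W\to\mathbb Q/\mathbb Z$. For subgroups $K,K'\subset W$ one has
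$$|K|\cdot|K^\perp|=|W|,\qquad (K\cap K')^\perp=K^\perp+K'^\perp,\qquad (qW)^\perp=W[q].$$
A subgroup $K$ is *isotropic* if $K\subset K^\perp$. In this case $K^\perp/K$ is again a finite form.

**1.3. – Lattices.** Let $S$ be a free $\mathbb Z$-module of finite rank with an integral symmetric bilinear form, which may be degenerate. Let $\bar S$ be the quotient of $S$ by its radical. The *discriminant form* of $S$ is $D(S)=\bar S^*/\bar S$, with the pairing induced from $\bar S\otimes\mathbb Q$.

The dual $\bar S^*$ is a primitive sublattice of $S^*=\operatorname{Hom}(S,\mathbb Z)$, and it contains the image of $S$ with finite index. Therefore $D(S)$ is the torsion subgroup of $\operatorname{coker}(S\to S^*)$.

**1.4. Lemma.** (cf. [Ni, §1.4]) *If $S_0\subset\bar S$ has finite index, then $K=\bar S/S_0$ is isotropic in $D(S_0)$, and $D(S)=K^\perp/K$.*

*Proof.* One has $S_0\subset\bar S\subset\bar S^*\subset S_0^*$. An element of $S_0^*$ lies in $\bar S^*$ exactly when its class is orthogonal to $K$. ◇

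**1.5. – The pairing $\theta_q$.** Fix an isotropic subgroup $K\subset W$ and an integer $q\ge1$. Set $K_q=K\cap qW$. For $u=qx$ and $v=qy$ in $K_q$ define
$$\theta_q(u,v)=b(x,v)=b(u,y).$$
The first expression does not involve $y$, and the second does not involve $x$. Hence $\theta_q$ is a well defined symmetric bilinear pairing on $K_q$. Let $R_q$ be its radical. Since $K$ is isotropic, $qK\subset R_q\subset K_q$.

**1.6. Proposition.** *The group $T=K^\perp/K$ satisfies*
$$|T[q]|=\frac{|W[q]|}{[K:K_q]\cdot[K:R_q]}.$$

*Proof.* Set $M=\{x\in K^\perp: qx\in K\}$, so that $T[q]=M/K$. Consider the map $M\to K_q$ given by multiplication by $q$.

Its kernel is $K^\perp\cap W[q]=(K+qW)^\perp$. This group has order
$$\frac{|W|\cdot|K_q|}{|K|\cdot|qW|}=\frac{|W[q]|}{[K:K_q]}.$$
An element $u=qx\in K_q$ is in the image if and only if $x\in K^\perp+W[q]=K_q^\perp$, that is, if and only if $u\in R_q$. Hence $|M|=|W[q]|\cdot|R_q|/[K:K_q]$. Now divide by $|K|$. ◇

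## 2. The Milnor fiber boundary of a homogeneous singularity

In this section $f$ is any reduced homogeneous polynomial of degree $d\ge2$ in three variables. The curve $C=\{f=0\}\subset\mathbb P^2$ has irreducible components $C_i=\{f_i=0\}$ of degrees $d_i$, for $1\le i\le r$. The first subsection expresses $H_1(\partial F,\mathbb Z)$ through an intersection lattice. The second reduces this lattice to the singular points of $C$.

### The cyclic plane.

**2.1. – The compactification.** By homogeneity, we may take
$$F=f^{-1}(1)\cap\{|x|^2+|y|^2+|z|^2\le1/\epsilon\},\qquad 0<\epsilon\ll1.$$
Consider the surface $X=\{w^d=f(x,y,z)\}\subset\mathbb P^3$, which is a cyclic covering of $\mathbb P^2$ branched along $C$. We identify $X\cap\{w=0\}$ with $C$. Then $X\setminus C=f^{-1}(1)$, and the monodromy is induced by a covering transformation.

The singular points of $X$ are exactly those of $C$, so $X$ is normal. At such a point $P$, the germ $(X,P)$ is the suspension $\{w^d=f_P(u,v)\}$ of a local equation $f_P$ of $C$.

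Fix a resolution $\pi:\tilde X\to X$, which is an isomorphism over the smooth part, such that $E=\pi^{-1}(C)$ has smooth components and normal crossings. Let $S$ be the free group generated by the components of $E$, with the intersection form. Let $g$ be the sum of the genera of these components, and let $c$ be the first Betti number of the dual graph of $E$.

**2.2. – The homology of $\partial F$.** The function $\rho=|w|^2/(|x|^2+|y|^2+|z|^2)$ on $X$ is real algebraic and non-negative, and its zero set is $C$. Hence $N=\{\rho\circ\pi\le\epsilon\}$ is a regular neighborhood of $E$ in $\tilde X$ [D]. Its boundary is $\partial F$ with the opposite orientation.

Since $N$ retracts onto $E$, Lefschetz duality gives $H_2(N,\partial N)=S^*$ and $H_1(N,\partial N)=0$. Thus the sequence of the pair reads
$$S\to S^*\to H_1(\partial F,\mathbb Z)\to\mathbb Z^{2g+c}\to0.$$
By (1.3), the torsion subgroup $T$ of $H_1(\partial F,\mathbb Z)$ is $D(S)$. With the usual sign convention, the linking form of $\partial N$ is the negative of the discriminant form. So the linking form of $\partial F$ is the discriminant form itself.

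### The torsion and its linking form.

**2.3. – The local data.** For $P\in\operatorname{Sing}C$, let $S_P\subset S$ be spanned by the exceptional curves above $P$. This lattice is negative definite [Mu]. Set $W_P=D(S_P)=S_P^*/S_P$. It is the torsion subgroup of the first homology of the link of $(X,P)$.

Intersection with the strict transform $\tilde C_i$ is a linear functional on $S_P$. Denote its class by $\gamma_{P,i}\in W_P$; it is zero if $P\notin C_i$. Define the orthogonal sum
$$W=\bigoplus_P W_P\ \oplus\ \mathbb Z_d,$$
where $\mathbb Z_d$ carries the form $(a,a')\mapsto aa'/d$. Finally, let $K\subset W$ be generated by the $r$ elements
$$\kappa_i=\big((\gamma_{P,i})_P,\ d_i\big).$$

**2.4. Theorem.** *The subgroup $K$ is isotropic, $\sum_i\kappa_i=0$, and*
$$H_1(\partial F,\mathbb Z)\cong\mathbb Z^{\,r-1+2g+c}\oplus K^\perp/K.$$
*The linking form of $\partial F$ is the form induced on $K^\perp/K$.*

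**2.5. Example.** If $C$ is irreducible, then $K=0$ and $T=\mathbb Z_d\oplus\bigoplus_PW_P$. For the cuspidal cubic, $(X,P)$ is a $D_4$ singularity, hence $H_1(\partial F,\mathbb Z)=\mathbb Z_3\oplus\mathbb Z_2^2$.

**2.6. Proof of Theorem (2.4).** Let $h\in S$ be the pullback of the Cartier divisor $\{w=0\}$. Then $h^2=d$, and $h$ is orthogonal to every $S_P$. Hence
$$S_0=\bigoplus_PS_P\ \oplus\ \mathbb Zh$$
is non-degenerate, and it embeds in $\bar S$. Its discriminant form is $W$, the summand $\mathbb Z_d$ being generated by $h/d$.

At a smooth point of $C$, the surface $X$ has the local equation $w^d=u$. Therefore the divisor of $w$ on $X$ is $\sum_iC_i$, and the divisor of $f_i$ is $dC_i$.

The first fact says that $h-\sum_i\tilde C_i\in\bigoplus_PS_P$. Intersecting with $S_P$, we get $\sum_i\gamma_{P,i}=0$. Since $\sum_id_i=d$, this proves $\sum_i\kappa_i=0$.

By the second fact, the pullback of $\{f_i=0\}$ has the form $d\,(\tilde C_i+\sum_PY_{P,i})$ with $Y_{P,i}\in S_P\otimes\mathbb Q$. This divisor is linearly equivalent to $d_ih$. Hence, in $\bar S\otimes\mathbb Q$,
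$$\tilde C_i=\frac{d_i}{d}\,h-\sum_PY_{P,i}.$$
Intersecting with $S_P$, we see that $-Y_{P,i}$ belongs to $S_P^*$ and represents $\gamma_{P,i}$. So $\tilde C_i\in S_0^*$, and its class in $W$ is $\kappa_i$.

The lattice $\bar S$ is generated by $S_0$ and the $\tilde C_i$. Thus $S_0$ has finite index in $\bar S$, and $\bar S/S_0=K$. In particular, the radical of $S$ has rank $r-1$. The theorem now follows from (1.4) and (2.2). ◇

## 3. Line arrangements

Now $C$ is the union of a set $\mathcal A$ of $n\ge2$ distinct lines, and $d=n$. We first introduce the combinatorial invariants which enter the answer. Then we state the main theorems, give examples, and prove the theorems. The last subsection treats the vanishing of $T$.

### The cocycles of an arrangement.

**3.1. Notations.** Let $t$ be the number of intersection points. For such a point $P$, let $\mathcal A_P$ be the set of lines through $P$, and set $m_P=|\mathcal A_P|$ and $e_P=(m_P,n)$. Then
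$$\chi=\chi(\mathbb P^2\setminus C)=\sum_P(m_P-1)-2n+3=(t+3-2n)+\sum_P(m_P-2).$$
The arrangement is a *pencil* if some $m_P$ equals $n$, and a *near-pencil* if some $m_P$ equals $n-1$.

For a vector $a=(a_L)_{L\in\mathcal A}$ set $\sigma(a)=\sum_La_L$, and let $a|_P$ be its restriction to $\mathcal A_P$. Define
$$(\Delta_Pa)_L=m_Pa_L-\sum_{L'\ni P}a_{L'}\quad(L\in\mathcal A_P),\qquad\langle a,a'\rangle_P=\sum_{L\ni P}a_L\,(\Delta_Pa')_L.$$
Both expressions depend only on the restrictions to $\mathcal A_P$, and $\langle\,,\rangle_P$ is symmetric. Since two lines meet in exactly one point, for every line $L$ one has
$$\sum_{P\in L}(\Delta_Pa)_L=na_L-\sigma(a).\tag{1}$$

We will often use the following consequence of the definition. If $\Delta_Pz\equiv0\pmod n$, then
$$m_P\,(z_L-z_{L'})\equiv0\pmod n\qquad\text{for all }L,L'\in\mathcal A_P.\tag{2}$$
If $m_P=2$, then in fact $z_L\equiv z_{L'}\pmod n$.

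**3.2. – Cocycles.** For a divisor $q$ of $n$ set
$$Z(q)=\{a\in\mathbb Z_q^{\mathcal A}:\ \Delta_Pa=0\ \text{ for all }P\},\qquad H(q)=Z(q)/\{\text{constant vectors}\}.$$
For a prime $p\mid n$ set $\beta_p=\dim_{\mathbb Z_p}H(p)$.

These are familiar objects. Let $\omega$ be the sum of the standard generators of the Orlik–Solomon algebra over $\mathbb Z_q$. The degree two part of this algebra is a direct sum indexed by the points $P$, and the $P$-component of $\omega\wedge a$ vanishes exactly when $\Delta_Pa=0$. Hence $H(q)$ is the first cohomology of the Aomoto complex, and $\beta_p$ is the Aomoto–Betti number studied in [PS].

**3.3. – Locally liftable cocycles.** For $q\mid n$, let $\Lambda_q$ be the group of those $a\in\mathbb Z_q^{\mathcal A}$ for which every restriction $a|_P$ is the reduction of a solution of $\Delta_Pz\equiv0\pmod n$. Clearly $\Lambda_q\subset Z(q)$, so $\sigma(a)=0$ for $a\in\Lambda_q$ by (1).

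Take $a,a'\in\Lambda_q$, represented by integer vectors. Write
$$a|_P=z_P+qx_P\quad\text{with}\quad\Delta_Pz_P\equiv0\pmod n,\qquad\sigma(a)=qx_0,$$
where $z_P$, $x_P$ and $x_0$ are integral. Define
$$\theta_q(a,a')=\frac1n\Big(\sum_P\langle x_P,a'\rangle_P+x_0\,\sigma(a')\Big)\in\mathbb Q/\mathbb Z.$$
We will see in (3.12) that this is a well defined symmetric pairing on $\Lambda_q$. Let $\Lambda_q^0$ be its radical. We will also see that $\Lambda_q^0$ contains the reduction of $Z(n)$, and in particular the constants.

### The torsion of $H_1(\partial F,\mathbb Z)$.

**3.4. Theorem.** *Let $\mathcal A$ be any arrangement of $n\ge2$ lines, and let $T$ be the torsion subgroup of $H_1(\partial F,\mathbb Z)$.*

*a) $nT=0$, and the monodromy acts trivially on $T$.*

*b) For every divisor $q$ of $n$,*
$$|T[q]|=q^{\,t+1-2n}\cdot|\Lambda_q|\cdot|\Lambda_q^0|\cdot\prod_P(q,\,n/e_P)^{m_P-2}.$$
*These numbers determine $T$ by (1.1).*

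*c) In particular, $|T|=n^\chi\,|H(n)|^2\big/\prod_Pe_P^{\,m_P-2}$.*

Part a) proves (II). To make part b) more explicit, fix a prime $p\mid n$, and let $p^\nu$ be the exact power of $p$ in $n$. For $0\le k\le\nu$ set
$$u_k=\sum_{P:\ (m_P,\,p^\nu)=p^k}(m_P-2).$$
Consider the following condition.

**($*_p$)** *Either $\nu=1$, or every $a\in Z(p)$ which is constant on $\mathcal A_P$ whenever $p^2\nmid m_P$ is a constant vector.*

It holds, for instance, if $\beta_p=0$, or if no multiplicity is divisible by $p^2$.

**3.5. Theorem.** *If $(*_p)$ holds, then*
$$T_p\cong(\mathbb Z_{p^\nu})^{\chi+2\beta_p-(u_1+\dots+u_\nu)}\ \oplus\ (\mathbb Z_{p^{\nu-1}})^{u_1-2\beta_p}\ \oplus\ \bigoplus_{k=2}^{\nu-1}(\mathbb Z_{p^{\nu-k}})^{u_k}.$$
*For $\nu=1$ only the first summand is present.*

**3.6. Corollary.** *a) If $(m_P-2)(e_P-1)=0$ for every $P$, then $T\cong\mathbb Z_n^\chi$. That is, (I) holds.*

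*b) If $n$ is a power of a prime $p$ and $\mathcal A$ is not a pencil, then $T$ is a sum of exactly $\chi$ non-trivial cyclic groups.*

*Proof.* a) By (2), every solution of $\Delta_Pz\equiv0\pmod n$ is constant modulo $n$. Any two lines meet, so $\Lambda_q=\Lambda_q^0$ consists of the $q$ constants. By (3.4b) and (3.1), $|T[q]|=q^\chi$ for all $q\mid n$.

b) No $m_P$ is divisible by $n$. Hence $p\mid n/e_P$ for all $P$, and by (2) the group $\Lambda_p$ consists of the constants. Therefore $|T[p]|=p^\chi$. ◇

**3.7. Example.** Let $n=8$, and let $t_m$ be the number of points of multiplicity $m$. If $\beta_2=0$, then (3.5) gives
$$T\cong\mathbb Z_8^{\,\chi-2t_4-4t_6}\oplus\mathbb Z_4^{\,4t_6}\oplus\mathbb Z_2^{\,2t_4}.$$
This expression reproduces every entry, other than the pencil, of the table of computations for eight lines in [S2, §5].

**3.8. Example.** In the computations of [S2], the group $T$ depended only on the numbers $t_m$. This fails for nine lines.

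Consider the Pappus arrangement, and a realization of the cyclic configuration $9_3$. In the latter the lines are indexed by $\mathbb Z_9$, and the triple points are $\{i,i+1,i+3\}$. Both arrangements have $t_2=t_3=9$ and $\chi=12$.

In the Pappus arrangement, the double points join the lines into three classes, and each triple point lies on one line of each class. Hence $\beta_3=1$. In the cyclic configuration, the double points $\{i,i+4\}$ connect all the lines, hence $\beta_3=0$. By (3.5), the two torsion groups are
$$\mathbb Z_9^5\oplus\mathbb Z_3^7\qquad\text{and}\qquad\mathbb Z_9^3\oplus\mathbb Z_3^9.$$

**3.9. Example.** Condition $(*_p)$ cannot be dropped from (3.5). Take Yoshinaga's icosidodecahedral arrangement [Y]. It consists of a set $\mathcal B$ of six lines and of ten further lines. Each of the $15$ intersection points of $\mathcal B$ is a quadruple point, lying on two lines of $\mathcal B$ and on two of the ten others. The remaining $30$ points are double points, and they connect the ten lines. Thus $n=16$ and $t=45$.

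After subtracting a constant, an element $a\in\Lambda_q$ vanishes on the ten lines. The conditions at the quadruple points then say that $a_L\in4\mathbb Z_q$ and $a_L+a_{L'}=0$ for distinct $L,L'\in\mathcal B$. So $\Lambda_2$ and $\Lambda_4$ consist of the constants. Modulo constants, $\Lambda_8$ and $\Lambda_{16}$ have order two. They are generated by $4\cdot\mathbf 1_{\mathcal B}$ and $8\cdot\mathbf 1_{\mathcal B}$ respectively, where $\mathbf 1_{\mathcal B}$ is the indicator vector of $\mathcal B$.

For $a=4\cdot\mathbf 1_{\mathcal B}$ and a quadruple point $P$, write
$$a|_P=(4,4,0,0)=(4,-4,0,0)+8\,(0,1,0,0).$$
Then $\langle x_P,a\rangle_P=8$ and $\sigma(a)=24$. Hence $\theta_8(a,a)=(15\cdot8+3\cdot24)/16=0$ in $\mathbb Q/\mathbb Z$, and $\Lambda_8^0=\Lambda_8$. Also $\Lambda_{16}^0=\Lambda_{16}=Z(16)$.

By (3.4b), the orders of $T[2]$, $T[4]$, $T[8]$, $T[16]$ are $2^{46}$, $2^{92}$, $2^{110}$, $2^{126}$. Therefore
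$$T\cong\mathbb Z_{16}^{16}\oplus\mathbb Z_8^2\oplus\mathbb Z_4^{28}.$$

**3.10. – The local resolution graph.** We now turn to the proofs. We resolve $X$ by Jung's method: blow up all the intersection points in $\mathbb P^2$, normalize the pullback of $X$, and take the minimal resolution of the remaining Hirzebruch–Jung singularities.

The resulting graph is given by the algorithm for cyclic coverings of plane curve germs [N, §3] (see also [La]). We need the following part of it. Above an exceptional curve of the embedded resolution lie $\gcd(n,m,m_1,\dots,m_s)$ curves, where $m$ is its multiplicity and $m_1,\dots,m_s$ are the multiplicities of its neighbors. Above its intersection point with the $i$-th neighbor lie $\gcd(n,m,m_i)$ chains of rational curves, possibly empty.

At $P$ there is one exceptional curve, of multiplicity $m_P$, and its neighbors have multiplicity one. Hence the graph above $P$ is star-shaped. It has a central curve $E_P$ and one chain for each $L\in\mathcal A_P$. The strict transform $\tilde L$ meets the free end of its chain transversally, or it meets $E_P$ if the chain is empty.

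The curve $E_P$ is an $e_P$-fold covering of $\mathbb P^1$, totally branched at $m_P$ points. So $2g=\sum_P(e_P-1)(m_P-2)$. Moreover $c=\sum_Pm_P-t-n+1$. Thus (2.4) recovers the formula of Némethi and Szilárd [NS, Theorem 19.10.2]:
$$\operatorname{rank}H_1(\partial F,\mathbb Z)=\sum_P\big(1+e_P(m_P-2)\big).$$

**3.11. Lemma.** *The map $a\mapsto\sum_{L\ni P}a_L\gamma_{P,L}$ induces an isomorphism*
$$\mathbb Z^{\mathcal A_P}\big/\{a:\ \Delta_Pa\equiv0\ (\mathrm{mod}\ n)\}\ \cong\ W_P,$$
*under which the form of $W_P$ becomes $\frac1n\langle\,,\rangle_P$. As a group, $W_P\cong\mathbb Z_n\oplus(\mathbb Z_{n/e_P})^{m_P-2}$.*

*Proof.* The group $W_P$ is generated by the duals $E_v^*$ of the exceptional curves $E_v$ above $P$. For each $v$ there is a relation
$$(E_v\cdot E_v)\,E_v^*+\sum_{v'\text{ adjacent to }v}E_{v'}^*=0.$$
The element $\gamma_{P,L}$ is the dual of the curve which meets $\tilde L$. Moving inwards along the chain of $L$, these relations express the duals of all its curves, and finally $E_P^*$, as multiples of $\gamma_{P,L}$. Hence the $\gamma_{P,L}$ generate $W_P$.

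Let $L\ne L'$ pass through $P$. They have no other common point, and $b(\kappa_L,\kappa_{L'})=0$ by (2.4). Therefore
$$b(\gamma_{P,L},\gamma_{P,L'})=-1/n.$$
Since $\sum_L\gamma_{P,L}=0$, it follows that $b(\gamma_{P,L},\gamma_{P,L})=(m_P-1)/n$. So the form of $W_P$ pulls back to $\frac1n\langle\,,\rangle_P$. As the form of $W_P$ is non-degenerate, the kernel of our surjection is the radical of this pullback. This proves the first statement.

In particular, $W_P$ is isomorphic to the image of $\Delta_P$ modulo $n$. Write $m=m_P$, and let $v_1,\dots,v_m$ be the standard basis of $\mathbb Z^{\mathcal A_P}$. The vectors
$$\Delta_Pv_1=-\sum_{i\ge2}(v_i-v_1),\qquad v_2-v_1,\ \dots,\ v_{m-1}-v_1$$
form a basis of the primitive sublattice of vectors with sum zero. One has $\Delta_P(v_i-v_1)=m(v_i-v_1)$ and $\sum_i\Delta_Pv_i=0$. So the image of $\Delta_P$ is generated by the first basis vector and by $m$ times the other $m-2$. Reducing modulo $n$, we obtain the second statement. ◇

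**3.12. Proof of Theorem (3.4).** By (2.4) and (3.11), $T=K^\perp/K$, where $K$ is the image of
$$\varphi:\mathbb Z^{\mathcal A}\to W=\bigoplus_PW_P\oplus\mathbb Z_n,\qquad\varphi(a)=\big((a|_P)_P,\ \sigma(a)\big).$$
The form of $W$ is $\frac1n\big(\sum_P\langle x_P,y_P\rangle_P+x_0y_0\big)$. This also gives the linking form of $\partial F$ explicitly.

a) By (3.11), $nW=0$, hence $nT=0$. The covering transformations lift to the resolution (3.10), and they preserve $N$. They preserve each $\tilde L$ and each $E_P$, hence also every curve of the chain joining them. So they act trivially on $S$, and therefore on $T=D(S)$.

b) Let $q\mid n$. By (3.11), $\varphi(a)\in qW$ if and only if $a\bmod q$ lies in $\Lambda_q$. Indeed, the conditions on the components in $W_P$ are the definition of $\Lambda_q$, and they imply $q\mid\sigma(a)$ by (1). Hence
$$[K:K_q]=q^n/|\Lambda_q|.$$

With the notation of (3.3), $\varphi(a)=qx$ for $x=((x_P)_P,x_0)$. So the expression in (3.3) equals $b(x,\varphi(a'))$, which is the pairing (1.5) of $\varphi(a)$ and $\varphi(a')$. It depends only on $a$ and $a'$ modulo $q$, because $qK\subset R_q$. Thus it is well defined and symmetric, and
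$$[K:R_q]=q^n/|\Lambda_q^0|.$$
If $a\bmod n$ lies in $Z(n)$, then $\varphi(a)=0$ by (3.11) and (1). So the reduction of $Z(n)$ lies in $\Lambda_q^0$, as claimed in (3.3).

Finally, (3.11) gives
$$|W[q]|=q^{\,t+1}\prod_P(q,\,n/e_P)^{m_P-2}.$$
Now apply (1.6).

c) Take $q=n$. Then $\Lambda_n=\Lambda_n^0=Z(n)$, which has order $n\,|H(n)|$. Use the second expression for $\chi$ in (3.1). ◇

**3.13. Proof of Theorem (3.5).** First let $q=p^j$ with $1\le j\le\nu-1$. We claim that $\Lambda_q$ consists of the constants.

Suppose that $a\in\Lambda_q$ is not constant. After subtracting a constant, we may write $a=p^ia'$ with $0\le i<j$, where $a'$ is an integer vector which vanishes on some line and is non-zero modulo $p$. Since $\Delta_Pa\equiv0\pmod{p^j}$ for every $P$, the reduction of $a'$ is a non-constant element of $Z(p)$.

Let $P$ be a point with $p^2\nmid m_P$. By (2), every solution of $\Delta_Pz\equiv0\pmod n$ is constant modulo $p^{\nu-1}$. Hence $a|_P$ is constant modulo $p^j$, and $a'|_P$ is constant modulo $p$. This contradicts $(*_p)$, and the claim follows.

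Next let $q=p^\nu$. By the Chinese remainder theorem, $\Lambda_q=Z(q)$ is the reduction of $Z(n)$. So $\Lambda_q^0=\Lambda_q$. By the claim, every element of $Z(q)$ is constant modulo $p^{\nu-1}$. Hence $Z(q)$ is the sum of the constants and $p^{\nu-1}Z(p)$, and it has order $p^{\nu+\beta_p}$.

Substituting in (3.4b), for $0\le j\le\nu$ we obtain
$$\log_p|T[p^j]|=j\,(t+3-2n)+\sum_{k=0}^{\nu}u_k\min(j,\nu-k)+2\beta_p\,\delta_{j\nu},$$
where $\delta_{j\nu}$ is the Kronecker symbol. Recall that $\chi=t+3-2n+\sum_ku_k$. By (1.1), for $1\le j\le\nu$ the number of cyclic summands of $T_p$ of order at least $p^j$ is
$$\chi-\sum_{k>\nu-j}u_k+2\beta_p\,\delta_{j\nu}.$$
Since $p^\nu T_p=0$, the stated decomposition follows. ◇

### Arrangements without torsion.

It remains to prove (III). This does not follow from (3.4c) by discarding the factor $|H(n)|^2$. For the braid arrangement of six lines one has $n^\chi=36$ and $\prod_Pe_P^{m_P-2}=81$, while $|H(6)|=3$ and $T=\mathbb Z_2^2$. So we treat the primes dividing $n$ one at a time.

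**3.14. Theorem.** *$H_1(\partial F,\mathbb Z)$ is torsion free if and only if $\mathcal A$ is a pencil or a near-pencil.*

*Proof.* For a pencil, $\chi=2-n$, $e_P=n$ and $|H(n)|=n^{n-2}$. So $|T|=1$ by (3.4c). For a near-pencil, $\chi=0$ and (3.6a) applies.

Now assume that $\mathcal A$ is neither a pencil nor a near-pencil. We first estimate $\chi$. Fix a point $P$ of multiplicity $m$. Any other intersection point $Q$ on a line through $P$ lies on exactly $m_Q-1$ lines which miss $P$. So these points contribute $m(n-m)$ to $\sum_Q(m_Q-1)$. By (3.1),
$$\chi\ge(m-1)+m(n-m)-2n+3=(m-2)(n-m-1).\tag{3}$$
This shows that $\chi>0$ if some multiplicity is at least $3$. Otherwise $n\ge4$, and $\chi=(n-2)(n-3)/2$ is positive as well.

Suppose that $T=0$. Let $p\mid n$ be a prime, and let $q_p$ be the exact power of $p$ in $n$. Both $\Lambda_p$ and $\Lambda_p^0$ contain the constants. Moreover, $p\nmid n/e_P$ exactly when $q_p\mid m_P$. Hence (3.4b), for $q=p$, gives
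$$\chi\le\sum_{P:\ q_p\mid m_P}(m_P-2).\tag{4}$$

Let $k$ be the number of primes dividing $n$. No $m_P$ is divisible by all the $q_p$, since $m_P<n$. Also $t\ge n$, by the theorem of de Bruijn and Erdős [dBE]. Summing (4) over $p$, we get
$$k\chi\le(k-1)\sum_P(m_P-2)=(k-1)(\chi+2n-3-t)\le(k-1)(\chi+n-3).$$
That is,
$$\chi\le(k-1)(n-3).\tag{5}$$
Since $\chi>0$, this forces $k\ge2$.

Assume first that $n=6$. By (4) for $p=2$, there is a quadruple point, and then $\chi\ge2$ by (3). Every triple point lies on both of the two lines missing the quadruple point, so there is at most one triple point. Then (4) for $p=3$ gives $\chi\le1$, a contradiction.

Now let $n\ne6$, and let $q$ be the largest of the $q_p$. Then $4\le q\le n/2$. By (4) there is a point whose multiplicity $m$ is divisible by $q$, hence $q\le m\le n-q$. The right hand side of (3) is a concave function of $m$, symmetric about $(n+1)/2$. Therefore
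$$\chi\ge(q-2)(n-q-1)\ge2(n-5).$$

If $k=2$, then $n\ge10$. So $\chi\ge2(n-5)>n-3$, which contradicts (5).

If $k\ge3$, then $n\ge6q$. Moreover $q$ is at least the $k$-th prime, so $q-2\ge2k-3\ge\frac32(k-1)$. Hence
$$\chi\ge\tfrac32(k-1)\big(\tfrac56n-1\big)>(k-1)(n-3),$$
which again contradicts (5). ◇
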